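\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{definition*}{Definition}
\newtheorem*{latticethm}{Lattice and Approximation Theorems}
\newtheorem*{unitthm}{$S$-Unit Theorem}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\O{\mathcal{O}}
\def\T{\mathbb{T}}
\def\U{\mathcal{U}}
\def\fa{\mathfrak{a}}
\def\KS{\overline{K}_S}
\def\qed{$\blacksquare$}

\title{On the rationality of the $S$-Euclidean minimum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\vspace{-6ex}

\begin{abstract}
We give a short proof of McGown's theorem that the $S$-Euclidean minimum of an
ideal class is rational, and is achieved at a point of the field, when $\#S\geq 3$.
Earlier proofs rest on Berend's rigidity theorem or reprove a version of it.
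We replace it by an elementary statement about sumsets, which holds for all
number fields and is proved in the same way at real, complex and finite primes.
\end{abstract}


\section{Introduction}\label{S:intro}

Fix a number field $K$, with degree $n$ and ring of integers $\O$, and a finite set $S$
of primes of $K$ that includes the set $S_\infty$ of infinite ones.
We write $\O_S$ for the ring of $S$-integers and $\U_S$ for its unit group.
The absolute values $|\cdot|_v$ have their usual normalization, so that the product formula holds.
Put $N_S(\xi)=\prod_{v\in S}|\xi|_v$ for $\xi\in K$, and $N_S(\fa)=|\O_S/\fa|$ for a
nonzero ideal $\fa$ of $\O_S$. Given such an ideal, let
$$
  m_\fa^S(\xi)=\frac{1}{N_S(\fa)}\,\inf_{\gamma\in\fa}N_S(\xi-\gamma)\,,
  \qquad
  M_\fa^S=\sup_{\xi\in K}m_\fa^S(\xi)\,.
$$
The number $M_\fa^S$ is the $S$-Euclidean minimum of the class $[\fa]$.
Each value $m_\fa^S(\xi)$ with $\xi\in K$ is rational.\footnote{If $d\in\Z^+$ and
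$d\xi\in\O_S$, then all the numbers $N_S(d)N_S(\xi-\gamma)$ are nonnegative integers,
so there is a least one.}
McGown~\cite{mcgown} proved that the same is true of their supremum:

\begin{theorem}\label{T:1}
The number $M_\fa^S$ is rational whenever $\#S\geq 3$.
\end{theorem}

The case $S=S_\infty$, $\fa=\O$ is due to Cerri~\cite{cerri}, whose work relies on
Berend's rigidity theorem for commuting automorphisms of a torus~\cite{berend:multi}.
Shapira and Wang~\cite{shapira.wang} obtained finer information in that case from
deeper rigidity theorems. McGown proves the rigidity statement he needs directly.
His argument uses Pontryagin duality, ergodicity, Kronecker's theorem and the
approximation of spirals by line segments, and it has separate parts for real
embeddings, complex embeddings and CM-fields.

The purpose of this note is to prove Theorem~\ref{T:1} with none of these tools and no division
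into cases. We also recover the two stronger statements from which McGown
derives it (Theorems~\ref{T:2} and~\ref{T:3} below), and hence his applications.


\section{Main idea and setup}\label{S:main.idea}

The setting is that of~\cite{cerri,mcgown}. Regard $K$ as a subring of
$\KS=\prod_{v\in S}K_v$ through the diagonal map, and let
$$
  \pi:\KS\to\T:=\KS/\fa
$$
be the quotient map. The group $\T$ is compact (see \S\ref{S:prelim}), and each element
of $\O_S$ acts on it continuously by multiplication.
The formulas for $N_S$ and $m_\fa^S$ make sense on all of $\KS$, and we put
$\overline{M}_\fa^S=\sup_{\xi\in\KS}m_\fa^S(\xi)$.

\begin{theorem}\label{T:2}
If $\#S\geq 3$, then $\overline{M}_\fa^S=m_\fa^S(\xi_0)$ for some $\xi_0\in K$.
\end{theorem}

This gives $M_\fa^S=\overline{M}_\fa^S=m_\fa^S(\xi_0)\in\Q$, and so contains Theorem~\ref{T:1}.

As Cerri observed, the points where $m_\fa^S$ is largest form a closed subset of $\T$
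invariant under the units, so the problem is to find a torsion point in such a set.
The established method goes back to Furstenberg~\cite{furstenberg}; see
\cite{berend:multi,berend:minimal,berend:compact,boshernitzan,gorodnik.kadyrov,mcgown}.
Its main step is to show that an infinite closed invariant set $Y$ has $Y-Y=\T$.
This step accounts for most of the work, and it requires an irreducibility hypothesis.
For example, if $K$ is a CM-field with maximal totally real subfield $K^+$ and $S=S_\infty$,
then $\pi(K^+\otimes\R)$ is a proper subtorus preserved by a finite index subgroup of the units.

Our idea is to allow more summands. A geometric series shows that $Y-Y+Y-Y$ contains
$\pi(\Z z)$ for some nonzero $z$ on a coordinate axis of $\KS$.
Multiplying by the elements of an integral basis and adding, we pass from $\Z z$ to $\O z$.
The units then take us from $\O z$ to $\O_S z$, whose image in $\T$ is dense.
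Thus one fixed sum of $4n$ multiples of $Y$ is all of $\T$ (Proposition~\ref{P:big}).
On the other hand, any fixed sum of this kind can be made smaller than $\T$ by shrinking $Y$
(Proposition~\ref{P:small}). The shrunken set must therefore be finite.

Several ingredients are borrowed. Proposition~\ref{P:small} is a variant of
Furstenberg's theorem that minimal sets, and sums of them, are ``restricted''~\cite{furstenberg}.
We prove it by the nested intersection argument that Boshernitzan~\cite{boshernitzan}
used on the circle. In the proof of Proposition~\ref{P:big}, Step~1 is Berend's device,
in the form found in \cite[Lemma~9.1]{mcgown}, and the use of units near $1$ descends from
Furstenberg's use of non-lacunarity. Looking for a subgroup in a fourfold
difference set is familiar from Bogolyubov's lemma in additive combinatorics.
What appears to be new is Proposition~\ref{P:big} itself, and the fact that it can replace
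the rigidity theorem. We neither use nor recover the latter.


\section{Euclidean Ideal Classes}\label{S:euclidean}

Following Lenstra~\cite{lenstra}, one says that $[\fa]$ is norm-Euclidean when
$m_\fa^S(\xi)<1$ for all $\xi\in K$. We record McGown's main application of Theorem~\ref{T:2}.

\begin{corollary}
For $\#S\geq 3$, these three conditions are equivalent:
\begin{enumerate}
\item $[\fa]$ is norm-Euclidean;
\item $M_\fa^S<1$;
\item $m_\fa^S(\xi)<1$ for all $\xi\in\KS$.
\end{enumerate}
\end{corollary}

\noindent\textbf{Proof.}
With $\xi_0$ as in Theorem~\ref{T:2}, each is equivalent to $m_\fa^S(\xi_0)<1$.
\qed

\vspace{1ex}

For $K$ real quadratic and $S=S_\infty$, the conclusion of Theorem~\ref{T:2} is part of a
conjecture of Barnes and Swinnerton-Dyer~\cite{barnes}. As in~\cite{mcgown}, the theorem
does not cover this case, but it applies once any finite prime is added to $S$.


\section{Preliminary Results}\label{S:prelim}

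From now on $\#S\geq 3$. The only results we quote are the following textbook facts
(see \cite[\S\S6, 14, 18]{cassels}).

\begin{latticethm}
The subgroup $\O_S$ of $\KS$ is discrete and has compact quotient.\footnote{This is the
$S$-integral form of the statement that $K$ is discrete and cocompact in its adele ring $\mathbb{A}$.
Indeed, $W=\KS\times\prod_{v\notin S}\O_v$ is open in $\mathbb{A}$ and meets $K$ in $\O_S$.
So $W/\O_S$ is an open, hence compact, subgroup of $\mathbb{A}/K$, and one projects away the compact factor of $W$.}
The field $K$ is dense in $\KS$.
\end{latticethm}

\begin{unitthm}
The image of $\U_S$ under $u\mapsto(\log|u|_v)_{v\in S}$ is a lattice, of full rank $\#S-1$,
in the hyperplane of $\R^S$ on which the coordinates sum to zero.
\end{unitthm}

Since $\fa$ has finite index in $\O_S$, the group $\T$ is compact and metrizable, and $\pi$ is a local
homeomorphism. The torsion subgroup of $\T$ is $\pi(K)$, which is countable and dense.
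A torsion point lies in one of the finite $\U_S$-invariant groups $d^{-1}\fa/\fa$ with $d\in\Z^+$,
so its stabilizer has finite index in $\U_S$.

Let $\Gamma$ be a finite index subgroup of $\U_S$, and let $w\in S$.
The logarithmic image of $\Gamma$ is again a full lattice, so it meets every nonempty open cone
in the hyperplane. Hence there is $u\in\Gamma$ with
$$
  |u|_w>1\,,\qquad |u|_v<1\quad\text{for all } v\in S\setminus\{w\}\,.
$$
We call such a unit \emph{$w$-expanding}. Its \emph{annulus} is the compact set
$$
  R=\{x\in K_w : 1\leq |x|_w\leq |u|_w\}\,.
$$
Every nonzero element of $K_w$ is carried into $R$ by some integer power of $u$.

The first lemma is the one place where $\#S=2$ would not suffice.

\begin{lemma}\label{L:near1}
There is a sequence $g_k\in\Gamma\setminus\{1\}$ that tends to $1$ in $K_w$.
\end{lemma}

\noindent\textbf{Proof.}
Take $u$ and $R$ as above. Since $\Gamma$ has rank at least $2$, the subgroup $\langle u\rangle$ has
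infinitely many cosets in $\Gamma$, and each of them meets $R$.
So some sequence of distinct elements $h_k\in\Gamma$ converges in $R$.
Put $g_k=h_{k+1}/h_k$.
\qed

\vspace{1ex}

We identify $K_w$ with the $w$-th coordinate axis of $\KS$. Multiplication by an element of $K$
preserves this axis, and agrees there with multiplication in the field $K_w$.

\begin{lemma}\label{L:dense}
If $z\in K_w$ is nonzero, then $\{\pi(g\beta z): g\in\Gamma,\ \beta\in\O\}$ is dense in $\T$.
\end{lemma}

\noindent\textbf{Proof.}
Choose a unit in $\Gamma$ that is expanding at some infinite prime. It has positive valuation at
every finite prime of $S$, so its powers clear the denominator of any $S$-integer.
The set in question is therefore $\pi(\O_Sz)$. It remains to see that $\pi(K_w)$ is dense
in $\T$, and that $\O_S$ is dense in the field $K_w$.

Write $\KS=\fa+C$ with $C$ compact, and let $u$ be $w$-expanding. As $u\fa=\fa$, we
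have $\KS=\fa+u^jC$ for all $j\in\Z$. Given $\xi\in\KS$, write $\xi=\gamma_j+\eta_j$ with
$\gamma_j\in\fa$ and $\eta_j\in u^jC$. As $j\to+\infty$, we have $\eta_{j,v}\to 0$ for all $v\neq w$,
so $\pi(\eta_{j,w})\to\pi(\xi)$. This is the first density statement.
As $j\to-\infty$, we have $\eta_{j,w}\to 0$, so $\gamma_j\to\xi_w$ in $K_w$. This gives the second.
\qed


\section{Outline of the Proof}\label{S:outline}

\begin{definition*}
A subset of $\T$ is admissible if it is nonempty, closed, and invariant under some
finite index subgroup of $\U_S$.
\end{definition*}

\begin{theorem}\label{T:3}
If $\#S\geq 3$, then every admissible set contains a torsion point.
\end{theorem}

\noindent\textbf{Proof of Theorem~\ref{T:2}.}
As an infimum of continuous functions, $m_\fa^S$ is upper semi-continuous.
It is periodic under $\fa$, so it descends to $\T$. It is $\U_S$-invariant, because
$u\fa=\fa$ and $N_S(u)=1$ for $u\in\U_S$. Since $\T$ is compact, $m_\fa^S$ has a maximum,
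and the set where this is achieved is admissible. By Theorem~\ref{T:3}, that set meets $\pi(K)$.
\qed

\vspace{1ex}

Theorem~\ref{T:3} comes from comparing two propositions, proved in
\S\ref{S:small} and \S\ref{S:big}. For $X,Y\subseteq\T$ and $\alpha\in\O_S$, we write
$\alpha Y=\{\alpha y: y\in Y\}$ and $X\pm Y=\{x\pm y: x\in X,\ y\in Y\}$.
These operations preserve compactness, and they preserve invariance under any subgroup of $\U_S$.
Fix a $\Z$-basis $\omega_1,\dots,\omega_n$ of $\O$.

\begin{proposition}\label{P:small}
Let $\alpha_1,\dots,\alpha_r\in\O_S$. Every admissible set $X$ has an admissible subset $Y$ with
$$
  \alpha_1Y+\dots+\alpha_rY\neq\T\,.
$$
\end{proposition}

\begin{proposition}\label{P:big}
Every infinite admissible set $Y$ satisfies
$$
  \sum_{i=1}^n\omega_i\,(Y-Y+Y-Y)=\T\,.
$$
\end{proposition}

\noindent\textbf{Proof of Theorem~\ref{T:3}.}
Let $X$ be admissible. Apply Proposition~\ref{P:small} to the $4n$ coefficients
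$\omega_i,-\omega_i,\omega_i,-\omega_i$ $(1\leq i\leq n)$.
By Proposition~\ref{P:big}, the resulting set $Y\subseteq X$ is finite.
An infinite group of units acts on $Y$, so any point $\pi(\xi)\in Y$ is fixed by
some unit $g\neq 1$. Then $(g-1)\xi\in\fa$, whence $\xi\in K$.
\qed


\section{Proof of Proposition~\ref{P:small}}\label{S:small}

We use induction on $r$. For $r=0$ the sum is $\{0\}\neq\T$, and we take $Y=X$.
For $r\geq 1$, the inductive hypothesis gives an admissible set $Y_0\subseteq X$, invariant under a
finite index subgroup $\Gamma$, such that
$$
  B:=\alpha_1Y_0+\dots+\alpha_{r-1}Y_0\neq\T\,.
$$
The set $B$ is closed and $\Gamma$-invariant. List the torsion points of $\T$ as $q_1,q_2,\dots$, and put
$$
  Y_j=\{y\in Y_0 : q_i-\alpha_ry\in B\ \text{ for } 1\leq i\leq j\}\,.
$$
These sets are closed and decreasing. Each $Y_j$ is invariant under the finite index subgroup
of $\Gamma$ that fixes $q_1,\dots,q_j$.

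No point $y$ lies in every $Y_j$, since the proper closed set $B+\alpha_ry$ cannot contain
the dense set of torsion points. By compactness, there is $j\geq 0$ with
$Y_j\neq\emptyset$ and $Y_{j+1}=\emptyset$. Then $Y_j$ is admissible and
$q_{j+1}\notin B+\alpha_rY_j$. As $B+\alpha_rY_j$ contains
$\alpha_1Y_j+\dots+\alpha_rY_j$, we may take $Y=Y_j$.
\qed


\section{Proof of Proposition~\ref{P:big}}\label{S:big}

Let $\Gamma$ be a finite index subgroup of $\U_S$ preserving $Y$. The sets
$$
  D=\pi^{-1}(Y-Y)\subseteq\KS\,,\qquad E=Y-Y+Y-Y=\pi(D-D)\subseteq\T
$$
are closed and $\Gamma$-invariant.

\vspace{1ex}

\noindent\textbf{Step 1:} \emph{$D$ contains a nonzero point $t$ of some axis $K_w$.}

Since $Y$ is infinite and compact, $0$ is an accumulation point of $Y-Y$. Lifting to $\KS$, we
get nonzero $\delta_k\in D$ with $\delta_k\to 0$. After passing to a subsequence, there is
one prime $w\in S$ (finite or infinite) such that $\delta_{k,w}\neq 0$ for all $k$.
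Let $u\in\Gamma$ be $w$-expanding, with annulus $R$, and choose $a_k\in\Z$ with
$u^{a_k}\delta_{k,w}\in R$. Since $\delta_{k,w}\to 0$, we have $a_k\geq 0$ for large $k$, and
so $u^{a_k}\delta_{k,v}\to 0$ for every $v\neq w$. Thus a subsequence of the points
$u^{a_k}\delta_k\in D$ converges to a point $t\in R\subseteq K_w$, and $t\in D$ because $D$ is closed.

\vspace{1ex}

\noindent\textbf{Step 2:} \emph{$E$ contains $\pi(\Z z)$ for some nonzero $z\in K_w$.}

This step takes place entirely in $K_w$. Let $g_k\to 1$ be as in Lemma~\ref{L:near1}.
Since $(g_k-1)t\neq 0$, we can choose $b_k\in\Z$ so that $t_k=u^{b_k}t$ satisfies $(g_k-1)t_k\in R$.
Passing to a subsequence, we have $(g_k-1)t_k\to z\in R$. For each fixed $j\geq 1$,
$$
  g_k^{\,j}t_k-t_k=\bigl(1+g_k+\dots+g_k^{\,j-1}\bigr)(g_k-1)t_k\longrightarrow jz
  \qquad (k\to\infty)\,.
$$
Both $g_k^{\,j}t_k$ and $t_k$ lie in $\Gamma t\subseteq D$. As $E$ is closed, it follows that $\pi(jz)\in E$.
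The same holds for $j\leq 0$, because $0\in E$ and $E=-E$.

\vspace{1ex}

\noindent\textbf{Step 3:} \emph{$\omega_1E+\dots+\omega_nE=\T$.}

By Step 2, this sum contains $\pi\bigl((j_1\omega_1+\dots+j_n\omega_n)z\bigr)$ for all
$j_1,\dots,j_n\in\Z$; that is, it contains $\pi(\O z)$. It is also closed and $\Gamma$-invariant,
so by Lemma~\ref{L:dense} it is all of $\T$.
\qed


\end{document}
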